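\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[headings]{fullpage}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defiABC}[thmABC]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\pitame}{\pi_1^{\mathrm{t}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}

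\begin{document}

\title{Tame fundamental groups of rigid spaces via generic lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent{\small{\bf Abstract} ---
Achinger, H\"ubner, Lara and Stix proved that the tame fundamental group $\pitame(X/K)$ of a connected qcqs rigid space is topologically finitely generated whenever the tame Galois group of $K$ is. We give a short proof of their theorem in its full generality. The main step is a Lefschetz theorem for normal affinoids over an algebraically closed field: after a Noether normalisation, every connected finite \'etale cover stays connected over the generic line through the origin. This leaves the case of affinoid curves, which follows from Grothendieck's theorem on algebraic curves. The argument uses no alterations, no local uniformisation and no logarithmic geometry.}
\end{quotation}

\setcounter{tocdepth}{1}
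{\small\tableofcontents}

\section{Introduction}

In positive residue characteristic, even the closed unit disc has too many finite \'etale covers for its fundamental group to be finitely generated\footnote{For profinite groups, generation is always meant topologically.}, since all Artin--Schreier covers of the affine line over the residue field lift to it. These covers are wildly ramified at a rank two valuation lying just outside the disc. Achinger, H\"ubner, Lara and Stix \cite{AHLS} defined a tame fundamental group which takes such valuations into account, and proved that it is finitely generated for quasi-compact and quasi-separated (qcqs) spaces.

For algebraic varieties, results of this kind are obtained in two stages. Grothendieck treated curves \cite[XIII, Corollaire 2.12]{SGA1}, and in higher dimension one looks for a curve whose fundamental group surjects onto that of the variety, see \cite[X, \S2]{SGA1} for the proper case and Esnault--Kindler \cite{EK} for the tame case. In this paper we show that both stages can be carried out directly on a rigid space.

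\subsection*{Main results}

Let $K$ be a non-archimedean field. We first recall the notion of tameness, in the language of adic spaces in which it was introduced.

\begin{defiABC}[{\cite[Definitions A and 5.1.2]{AHLS}}] \label{defi:tame}
A finite \'etale map $f\colon Y\to X$ of rigid spaces is {\bf tame relative to $K$} if the following holds. Whenever $y\in Y$ is a point of rank one and $V$ is a valuation ring of $k(y)$ with $K^\circ\subseteq V\subseteq k(y)^+$, the extension $k(y)/k(f(y))$ is tamely ramified at $V$.
\end{defiABC}

For connected $X$, these covers are classified by a quotient $\pitame(X/K)$ of the \'etale fundamental group $\pi_1(X)$. Our aim is a new proof of the following result, which is \cite[Theorem B]{AHLS}.

\begin{thmABC}[see \S\ref{ss:proof}] \label{thm:main}
Let $K$ be a non-archimedean field with finitely generated tame Galois group. Then $\pitame(X/K)$ is finitely generated for every non-empty connected qcqs rigid space $X$ over $K$.
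\end{thmABC}

The new ingredient is a Lefschetz theorem, in which tameness plays no role.

\begin{thmABC}[see \S\ref{ss:connected}] \label{thm:lefschetz}
Let $X$ be a connected normal affinoid space of positive dimension over an algebraically closed $K$. There exist an algebraically closed non-archimedean field $F\supseteq K$, a connected one-dimensional $F$-affinoid space $X_\ell$ and a morphism $X_\ell\to X_F$ such that every connected finite \'etale cover of $X$ has connected pull-back to $X_\ell$. In other words, $\pi_1(X_\ell)\to\pi_1(X)$ is surjective.
\end{thmABC}

The paper \cite{AHLS} also proves finite presentation for spaces with a suitable strictly semistable model. We do not reprove that separate result: our method bounds the number of generators and gives no information on relations.

\subsection*{Proof strategy}

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one in \cite{AHLS}. It reaches a semistable model through the uniformisation theorems of Gabber and Temkin. It then identifies $\pitame(X/K)$ with a tame fundamental group of the log special fibre, by means of log geometry beyond finitely generated monoids, log purity and vertical compactifications. That group is in turn controlled by formal gluing, de Jong's alterations and \cite{EK}, and so ultimately by Grothendieck's theorem on curves.

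Here, two elementary counting arguments reduce the problem to normal affinoids over an algebraically closed field, and Theorem~\ref{thm:lefschetz} reduces it to curves. A tame cover of a smooth affinoid curve extends to a tame cover of a fixed algebraic curve, to which Grothendieck's theorem applies. Besides the foundations of analytic geometry, commutative algebra and valuation theory, we use only the classical results stated in \S\ref{ss:review-curves}, and these only in dimension one.

\subsection*{Tame covers and descent}

Section~\ref{s:descent} expresses tameness through inertia groups and proves the two reductions. They correspond to results in \cite[\S5.2--5.3]{AHLS}, and the descent argument goes back to \cite[IX, \S5]{SGA1}. We give direct proofs, working with one finite Galois group at a time.

\subsection*{Tame fundamental groups of affinoid curves}

In Section~\ref{s:curves} we show that if $X$ is the complement of $r$ disjoint open discs in a smooth projective curve of genus $g$, then $\pitame(X/K)$ is generated by $2g+r-1$ elements (Theorem~\ref{thm:curves}). Extending covers across the missing discs is an established technique, see Garuti \cite{Garuti}. The closest earlier statement is due to Sa\"idi \cite[Theorem B]{Saidi}, who determined the prime-to-$p$ quotient of the geometric fundamental group of such a curve over a discretely valued field. Our local step is a variant of the Kummer description of covers of annuli in \cite[\S6.3]{Ber93}, where a more restrictive notion of tameness is used.

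\subsection*{Generic lines}

Section~\ref{s:lines} proves Theorem~\ref{thm:lefschetz} and is independent of the preceding sections. An idempotent over the generic line determines an idempotent over the formal neighbourhood of the origin. The latter converges on the whole polydisc because it converges on the generic line. Two older ideas meet here: Hensel lifting along lines through a point, as in Kaltofen's approach to Bertini irreducibility \cite{Kaltofen}, and testing the convergence of a formal power series on lines, which goes back to Hartogs (compare Abhyankar--Moh \cite{AM}). For the problem of joining points of a rigid space by curves, see de Jong \cite[Proposition 6.1.1]{deJong} and the Bertini argument in the appendix of \cite{ALY}.

\subsection*{Tame fundamental groups of rigid spaces}

Section~\ref{s:rigid} assembles the proof of Theorem~\ref{thm:main} and gives two examples.

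\section*{Notation and conventions}

\begin{itemize}[leftmargin=*]
\item A \emph{non-archimedean field} $K$ is complete for a valuation of rank one. For a field $M$ with an absolute value, $M^\circ$ is its valuation ring and $\widetilde M$ its residue field. The characteristic exponent of $\widetilde K$ is denoted by $p$.

\item We work with Berkovich spaces. A \emph{compact $K$-space} is a compact Hausdorff strictly $K$-analytic space. These form a category equivalent to that of qcqs rigid spaces over $K$, compatibly with finite \'etale covers and connected components, and Berkovich points correspond to adic points of rank one (\cite[Theorem 1.6.1]{Ber93}, \cite[\S8.3]{Huber}). Compact $K$-spaces have finitely many connected components, and are stable under fibre products and extension of the base field. Affinoid means strictly affinoid, connected spaces are non-empty, and $\cH(x)$ is the completed residue field at $x$.

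\item For a finite group $G$, a \emph{$G$-cover} is a finite \'etale $G$-torsor. Over a connected base, $G$ permutes its components transitively, and a component with stabiliser $H$ is an $H$-cover.

\item For a profinite group $\Pi$, let $d(\Pi)\leq\infty$ be the least number of generators. By compactness, this is the supremum of $d(G)$ over the finite continuous quotients $G$ of $\Pi$. We omit base points and write $d(X/K)=d(\pitame(X/K))$.
\end{itemize}

\section{Tame covers and descent}
\label{s:descent}

In this section we reduce Theorem~\ref{thm:main} to normal affinoids over an algebraically closed field. We use throughout that $d(X/K)$ is the supremum of $d(G)$ over all connected $G$-covers of $X$ which are tame relative to $K$.

\subsection{Review of tame covers}

Let $Y\to X$ be a $G$-cover of $K$-analytic spaces and let $y\in Y$ lie over $x\in X$. The stabiliser $G_y$ is the Galois group of $\cH(y)/\cH(x)$. For a valuation ring $W$ of $\widetilde{\cH(y)}$ containing $\widetilde K$, put
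\[
I(y,W)=\{g\in G_y : gW=W \text{ and $g$ acts trivially on the residue field of $W$}\}.
\]

\begin{rmk} \label{rmk:inertia}
Let $M\subseteq\cH(y)$ be a dense $G_y$-stable subfield containing $K$, so that $\widetilde M=\widetilde{\cH(y)}$. The valuation rings $V$ of $M$ with $K^\circ\subseteq V\subseteq M^\circ$ are exactly the preimages in $M^\circ$ of the rings $W$ above. As $V$ and $W$ have the same residue field, the inertia group of $V$ in $G_y$ is $I(y,W)$.
\end{rmk}

A finite Galois extension of valued fields is tamely ramified if and only if its inertia group has order prime to the residue characteristic exponent. Taking for $M$ the adic residue field $k(y)$, we see that \emph{a $G$-cover is tame relative to $K$ if and only if all the groups $I(y,W)$ have order prime to $p$.} We use Definition~\ref{defi:tame} in this form, and say simply \emph{tame} when the field is clear.

\begin{lem} \label{lem:pullback}
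Let $Y\to X$ be a $G$-cover which is tame relative to $K$. Let $K'/K$ be an extension of non-archimedean fields and $X'\to X_{K'}$ a morphism of $K'$-analytic spaces with $X'$ connected. Then $Y\times_XX'$ and its components are tame over $X'$ relative to $K'$.
\end{lem}

\begin{proof}
Given a pair $(y',W')$ for the pull-back, let $y\in Y$ be the image of $y'$ and $W=W'\cap\widetilde{\cH(y)}$. Then $W$ contains $\widetilde K$, and $I(y',W')\subseteq I(y,W)$.
\end{proof}

\subsection{Descent along surjections}

\begin{lem} \label{lem:descent}
Let $X_i\to X$, for $i=1,\dots,m$, be a jointly surjective family of morphisms of connected compact $K$-spaces, and let $c$ be the number of components of $\coprod_{i,j}X_i\times_XX_j$. Then
\[
d(X/K)\leq c+\sum_i d(X_i/K).
\]
\end{lem}

\begin{proof}
Let $Y\to X$ be a connected tame $G$-cover. Choose a component $Y_i$ of $Y\times_XX_i$, with stabiliser $G_i\subseteq G$ and image $Z_i\subseteq Y$. By Lemma~\ref{lem:pullback} we have $d(G_i)\leq d(X_i/K)$. The sets $Z_i$ are compact, and their $G$-translates cover $Y$.

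The torsor property gives a locally constant function
\[
\delta_{ij}\colon Y_i\times_XY_j\longrightarrow Y\times_XY\simeq G\times Y\longrightarrow G,
\]
whose value at $(u,v)$ is the element $g$ such that $u=gv$ in $Y$. The source is a $(G_i\times G_j)$-cover of $X_i\times_XX_j$. Over each component of the latter space, the values of $\delta_{ij}$ therefore form a single double coset $G_igG_j$. Let $H$ be generated by the $G_i$ and by one representative from each of these at most $c$ double cosets. It suffices to show that $H=G$.

If $Z_i$ meets $gZ_j$, then $\delta_{ij}^{-1}(g)$ is non-empty, because a fibre product of analytic spaces surjects onto the fibre product of the underlying sets. Hence $g\in H$. It follows that the closed set $Z=\bigcup_i HZ_i$ is disjoint from $gZ$ for $g\notin H$. The translates $gZ$, for $g\in G/H$, thus partition $Y$ into finitely many non-empty closed sets. Since $Y$ is connected, $H=G$.
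\end{proof}

\begin{cor} \label{cor:normal}
Let $n\geq0$. If $d(X/K)$ is finite for all connected normal $K$-affinoids of dimension at most $n$, then it is finite for all connected compact $K$-spaces of dimension at most $n$.
\end{cor}

\begin{proof}
Choose a finite affinoid covering, and apply Lemma~\ref{lem:descent} to the normalisations of the reduced irreducible components of its members. These normalisations are finite by \cite[\S6.1.2]{BGR}.
\end{proof}

\subsection{Extension of the base field}

\begin{lem} \label{lem:field}
Suppose that the tame Galois group of $K$ is finitely generated, and let $C$ be the completion of an algebraic closure $\ov K$. Let $X$ be a connected compact $K$-space. If $d(X_0/C)$ is finite for every component $X_0$ of $X_C$, then $d(X/K)$ is finite.
\end{lem}

\begin{proof}
Let $\Gamma=\Aut(\ov K/K)$ and let $P\subseteq\Gamma$ be the wild inertia group, so that $\Gamma/P$ is the tame Galois group. Fix a rigid point of $X$ and embed its residue field $L$ in $\ov K$. This gives a point $\bar x\in X(C)$, lying in some component $X_0$ of $X_C$. The subgroup $\Gamma_L=\Aut(\ov K/L)$ has finite index $N$ in $\Gamma$. Its image $\Lambda$ in $\Gamma/P$ is open, hence finitely generated.

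Let $Y\to X$ be a connected tame $G$-cover. Choose $\bar y\in Y(C)$ over $\bar x$, with image $y\in Y$. Let $Y_0$ be the component of $Y_C$ containing $\bar y$, and $H\subseteq G$ its stabiliser. Then $d(H)\leq d(X_0/C)$ by Lemma~\ref{lem:pullback}. The surjection $\Gamma_L\to\Gal(\cH(y)/L)=G_y$ maps $P\cap\Gamma_L$ to a $p$-subgroup of $I(y,\widetilde{\cH(y)})$, which is trivial by tameness. Hence $d(G_y)\leq d(\Lambda)$.

As a topological space, $Y$ is the quotient $Y_C/\Gamma$ \cite[Corollary 1.3.6]{Ber90}. So $\Gamma$ acts transitively on the finite set $\pi_0(Y_C)$, and this action commutes with $G$. Let $\gamma_1,\dots,\gamma_N$ represent $\Gamma/\Gamma_L$. For $g\in G$, write $gY_0=\gamma_i\sigma Y_0$ with $\sigma\in\Gamma_L$. We have $\sigma\bar y=a\bar y$ for some $a\in G_y$, so $\sigma Y_0=aY_0$ and $gY_0=a\gamma_iY_0$. Thus the index $i$ determines the double coset $G_ygH$, and there are at most $N$ such double cosets. Therefore
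\[
d(G)\leq d(\Lambda)+d(X_0/C)+N,
\]
a bound which does not depend on $Y$.
\end{proof}

\section{Tame fundamental groups of affinoid curves}
\label{s:curves}

In this section $K$ is algebraically closed and $X$ is a connected normal $K$-affinoid space of dimension one. We show that the tame Galois covers of $X$ all extend to a fixed projective curve, with a fixed set of branch points.

\subsection{Review of curves}
\label{ss:review-curves}

We use the same symbol for a projective curve and its analytification.

\begin{fact}[{van der Put \cite[Theorem 1.1]{vdP}}] \label{fact:vdP}
The space $X$ is an affinoid domain in a smooth connected projective curve $\ov X$ such that $\ov X\setminus X$ is a disjoint union of open unit discs $D_1,\dots,D_r$, with $r\geq1$.
\end{fact}

We fix such an $\ov X$ and a coordinate on each $D_i$, and let $S$ be the set of the $r$ centres. As for any open unit disc in a smooth projective curve, the closure of $D_i$ is $D_i\cup\{x_i\}$ for a single point $x_i$ of type~2, see \cite[\S3]{BPR}. Necessarily $x_i\in X$.

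\begin{fact}[{Berkovich \cite[Theorems 3.4.1 and 2.3.3]{Ber93}}] \label{fact:germs}
Let $x$ be a point of an analytic space $Z$. Taking the fibre at $x$ is an equivalence from germs at $x$ of finite \'etale covers of $Z$ to finite \'etale covers of $\Spec\cH(x)$. If $x$ is a point of type~2 on a smooth curve $Z$, then $\cO_{Z,x}$ is a dense subfield of $\cH(x)$, and its absolute value extends uniquely to every algebraic extension.
\end{fact}

\begin{fact}[{GAGA \cite[\S3.4]{Ber90}}] \label{fact:gaga}
Every analytic space which is finite over $\ov X$ is the analytification of a finite $\ov X$-scheme, and morphisms between such spaces over $\ov X$ are algebraic.
\end{fact}

\begin{fact}[{Grothendieck \cite[XIII, Corollaire 2.12]{SGA1}}] \label{fact:grothendieck}
Let $g$ be the genus of $\ov X$. If a connected algebraic $G$-cover of $\ov X\setminus S$ is tamely ramified along $S$, then $d(G)\leq 2g+r-1$.
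\end{fact}

\subsection{Kummer covers at the boundary}

Let $D$ be one of the discs, with coordinate $z$ and boundary point $x$. For $0<\rho<1$ and an integer $e\geq1$ prime to $p$, consider the annulus $E_\rho=\{\rho<|z|<1\}\subseteq D$ and its connected $\mu_e$-cover
\[
E_{\rho,e}=\{\rho<|w|^e<1\}\longrightarrow E_\rho,\qquad z=w^e.
\]
Every open neighbourhood $U$ of $x$ in $\ov X$ contains some $E_\rho$, since $D\setminus U$ is compact.

\begin{lem} \label{lem:kummer}
Let $Y'\to U$ be a $G$-cover of an open neighbourhood of $x$ in $\ov X$. Suppose that the groups $I(y,W)$ have order prime to $p$ for all $y$ over $x$. Then $Y'$ becomes trivial over $E_{\rho,e}$ for some $\rho<1$ and some $e$ prime to $p$.
\end{lem}

\begin{proof}
Put $\kappa=\cO_{\ov X,x}$, $\cR=\varinjlim_{\rho\to1}\cO(E_\rho)$ and $\cR_e=\varinjlim_{\rho\to1}\cO(E_{\rho,e})$. Restriction embeds the field $\kappa$ in $\cR$. The germ of $Y'$ at $x$ is given by the finite \'etale $\kappa$-algebra $\prod_{y\mapsto x}\kappa_y$, where $\kappa_y=\cO_{Y',y}$ is Galois over $\kappa$ with group $G_y$. Fix $y$ over $x$. It suffices to construct a $\kappa$-homomorphism $\kappa_y\to\cR_e$, because by finite presentation it spreads out to a section of $Y'$ over some $E_{\rho,e}$.

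\smallskip\noindent\emph{Step 1: the valuation at the boundary.}
Let $\cR^+\subseteq\cR$ be the ring of germs $f$ with $|f|\leq1$ at every point of some $E_\rho$, and let $J\subseteq\cR^+$ be the ideal defined in the same way by $|f|<1$. An invertible function on an annulus has a dominant monomial \cite[\S9.7.1]{BGR}. That is, every $f\in\cR^\times$ has the form
\begin{equation} \label{eq:unit}
f=cz^n(1+u),\qquad c\in K^\times,\quad n\in\mathbb Z,\quad u\in J.
\end{equation}
Then $|f|=|c||z|^n$ on some $E_\rho$. So either $f\in J$, or $f^{-1}\in J$, or $|c|=1$ and $n=0$, in which case $f\equiv c \bmod J$. Hence $V=\kappa\cap\cR^+$ is a valuation ring of $\kappa$, with maximal ideal $\kappa\cap J$ and residue field $\widetilde K$. It contains $K^\circ$, and it is contained in $\kappa^\circ$ because $x$ lies in the closure of each $E_\rho$.

\smallskip\noindent\emph{Step 2: henselisation.}
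The pair $(\cR^+,J)$ is henselian. Indeed, $1+J$ consists of units of $\cR^+$, so by \cite[Tag 09XI]{Stacks} it is enough that every monic $Q\in\cR^+[t]$ with $Q(1)\in J$ and $Q'(1)\in1+J$ has a root in $1+J$. Choose an $E_\rho$ on which the coefficients of $Q$ are defined and bounded by $1$, and on which $|Q(1)|<1$ and $|Q'(1)-1|<1$. On each closed subannulus these two functions have supremum less than $1$, by compactness. So Newton's iteration starting at $1$ converges uniformly on every closed subannulus, and its limit is the required root.

The inclusion $V\subseteq\cR^+$ therefore extends to the henselisation $V^\rh$ \cite[Tag 0A02]{Stacks}. Writing $\kappa^\rh=V^\rh\otimes_V\kappa$ for the henselisation of the valued field $(\kappa,V)$, we obtain a $\kappa$-homomorphism $\kappa^\rh\to\cR$.

\smallskip\noindent\emph{Step 3: extraction of roots.}
Let $M=\kappa_y\kappa^\rh$ be a compositum. The residue field of $V$ is algebraically closed, so $\Gal(M/\kappa^\rh)$ is the inertia group of an extension $V_y$ of $V$ to $\kappa_y$. The localisation $V_y\cdot\kappa^\circ$ is a valuation ring extending $\kappa^\circ$, so it equals $\kappa_y^\circ$ by Fact~\ref{fact:germs}. Thus $K^\circ\subseteq V_y\subseteq\kappa_y^\circ$, and by Remark~\ref{rmk:inertia} the degree $e=[M:\kappa^\rh]$ is prime to $p$. An inertia group of order prime to $p$ is abelian \cite[\S5.3]{EP}. By Kummer theory, $M$ is generated by $e$-th roots of non-zero elements $f_1,\dots,f_m\in\kappa^\rh$.

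The image of each $f_j$ in $\cR$ is a unit, and so has the form \eqref{eq:unit}. It has the $e$-th root $c^{1/e}w^n(1+u)^{1/e}$ in $\cR_e$, where the binomial series converges because $e$ is prime to $p$. These roots define a $\kappa^\rh$-homomorphism
\[
\kappa^\rh[v_1,\dots,v_m]/(v_1^e-f_1,\dots,v_m^e-f_m)\longrightarrow\cR_e.
\]
Its source is a product of copies of $M$. Composing with the diagonal embedding of $\kappa_y\subseteq M$ gives the desired map.
\end{proof}

\subsection{Finite generation}

\begin{thm} \label{thm:curves}
Every connected tame $G$-cover $Y\to X$ is the restriction of a connected algebraic $G$-cover of $\ov X\setminus S$ which is tamely ramified along $S$. In particular, $d(X/K)\leq 2g+r-1$.
\end{thm}

\begin{proof}
We first extend $Y$ to a neighbourhood of $X$. Let $\partial=\{x_1,\dots,x_r\}$, so that $X\setminus\partial$ is open in $\ov X$. By Fact~\ref{fact:germs} applied to $\ov X$, each $x\in\partial$ has an open neighbourhood $U_x\subseteq\ov X$ carrying a $G$-cover with the same fibre at $x$ as $Y$. By the same fact applied to $X$, we may shrink $U_x$ so that this cover is isomorphic to $Y$ over $U_x\cap X$. We may also take the $U_x$ pairwise disjoint. Gluing these covers to $Y|_{X\setminus\partial}$ yields a $G$-cover $Y'$ of an open neighbourhood of $X$ with $Y'|_X\simeq Y$.

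Next, let $D$ be one of the discs. By Lemma~\ref{lem:kummer}, for $\rho$ close to $1$ we have
\[
Y'|_{E_\rho}\simeq G\times^{\mu_e}E_{\rho,e}
\]
for some $e$ prime to $p$ and some homomorphism $\mu_e\to G$. After dividing by the kernel, we may assume that this homomorphism is injective. The cover then extends to the finite map $G\times^{\mu_e}\{|w|<1\}\to D$, which is a disjoint union of copies of $w\mapsto w^e$.

The union of $X$ and these $r$ annuli is open in $\ov X$, being the complement of $r$ closed discs. We restrict $Y'$ to it and glue in the covers of the $D_i$ just constructed. The result is a smooth curve $\ov Y$, finite and flat over $\ov X$, which is a $G$-cover outside $S$ and has ramification indices prime to $p$ above $S$. Each component of $\ov Y$ surjects onto $\ov X$ and hence meets $Y$, so $\ov Y$ is connected. It is algebraic by Fact~\ref{fact:gaga}, and, being smooth, it stays connected when the points over $S$ are removed. Since $K$ has characteristic $0$ or $p$, the ramification along $S$ is tame. The bound now follows from Fact~\ref{fact:grothendieck}.
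\end{proof}

\section{Generic lines}
\label{s:lines}

In this section $K$ is algebraically closed. We construct the generic line through the origin of the unit polydisc and prove Theorem~\ref{thm:lefschetz}.

\subsection{Convergence on the generic line}

Let $n\geq1$, $T=K\langle t_1,\dots,t_n\rangle$ and $\widehat T=K[[t_1,\dots,t_n]]$. Endow the rational function field $K(b_1,\dots,b_n)$ with the Gau\ss\ norm, and let $F$ be a complete algebraically closed extension of it. The {\bf generic line} is given by the substitution $t_i\mapsto b_is$, which defines the horizontal maps in the commutative square
\[
\begin{tikzcd}
T\ar[r]\ar[d,hook] & F\langle s\rangle\ar[d,hook]\\
\widehat T\ar[r] & {F[[s]].}
\end{tikzcd}
\]

\begin{lem} \label{lem:convergence}
If the image of $f\in\widehat T$ lies in $F\langle s\rangle$, then $f\in T$.
\end{lem}

\begin{proof}
Write $f=\sum_jf_j$ with $f_j$ homogeneous of degree $j$. Its image is $\sum_jf_j(b)s^j$, so $|f_j(b)|\to0$. By the definition of the Gau\ss\ norm, $|f_j(b)|$ is the largest absolute value of a coefficient of $f_j$.
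\end{proof}

\subsection{Connectedness}
\label{ss:connected}

For a finite $T$-algebra $B$ we write $B_\ell=B\otimes_TF\langle s\rangle$. This is a finite $F\langle s\rangle$-algebra, and in particular an $F$-affinoid algebra.

\begin{prop} \label{prop:connected}
Let $T\subseteq B$ be a finite extension of integral domains. Then $\Spec B_\ell$ is connected of dimension one.
\end{prop}

\begin{proof}
The map $\Spec B\to\Spec T$ is finite and surjective. It is also universally open, as is every finite surjection from an integral scheme to a normal noetherian scheme (Chevalley's criterion \cite[14.4.4]{EGA}). Hence $\Spec B_\ell$ has dimension one, and each of its non-empty open and closed subsets surjects onto $\Spec F\langle s\rangle$, so meets the fibre $s=0$. It thus suffices to show that every idempotent $\ep\in B_\ell$ is congruent to $0$ or $1$ modulo $s$.

The finite $K$-algebra $B_0=B/(t_1,\dots,t_n)B$ is a product of local algebras with residue field $K$. Therefore all idempotents of $B_\ell/sB_\ell=B_0\otimes_KF$ lie in $B_0$. Lift the class of $\ep$ to an idempotent $\hat\ep$ of the $(t_1,\dots,t_n)$-adic completion $\widehat B=B\otimes_T\widehat T$. The images of $\ep$ and $\hat\ep$ in the $s$-adically complete ring $B\otimes_TF[[s]]$ are idempotents which agree modulo $s$, so they are equal.

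As $B$ is a finite torsion-free $T$-module, there are a $T$-linear injection $\lambda\colon B\to T^m$ and a non-zero $h\in T$ with $hT^m\subseteq\lambda(B)$. We denote the scalar extensions of $\lambda$ by the same letter. Since $\widehat T$ is flat over $T$, the map $\lambda\colon\widehat B\to\widehat T^m$ is injective. In particular $B\subseteq\widehat B$, and $h$ is not a zero divisor in $\widehat B$.

The vectors $\lambda(\hat\ep)\in\widehat T^m$ and $\lambda(\ep)\in F\langle s\rangle^m$ have the same image in $F[[s]]^m$. By Lemma~\ref{lem:convergence} we get $\lambda(\hat\ep)\in T^m$, and consequently $\beta=h\hat\ep$ belongs to $B$. It satisfies $\beta(\beta-h)=0$. As $B$ is a domain, $\beta$ is $0$ or $h$. Hence $\hat\ep$ is $0$ or $1$, and so is the class of $\ep$ modulo $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
Write $X=\cM(A)$, where $A$ is a normal domain of dimension $n\geq1$. Choose a Noether normalisation $T\subseteq A$ \cite[\S6.1.2]{BGR} and put $X_\ell=\cM(A_\ell)$. A connected finite \'etale cover of $X$ has the form $\cM(B)$, where $B\supseteq A$ is normal with connected spectrum, hence a domain. Its pull-back to $X_\ell$ is $\cM(B\otimes_AA_\ell)=\cM(B_\ell)$. Now apply Proposition~\ref{prop:connected} to $A$ and to $B$.
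\end{proof}

\section{Tame fundamental groups of rigid spaces}
\label{s:rigid}

We now combine the results of the three preceding sections.

\subsection{Finite generation and examples}
\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:field}, it suffices to show that $d(X/K)$ is finite for every algebraically closed $K$ and every connected compact $K$-space $X$.

Suppose first that $\dim X\leq1$. By Corollary~\ref{cor:normal} we may assume that $X$ is a normal affinoid. Then either $X=\cM(K)$, which has no non-trivial connected covers, or Theorem~\ref{thm:curves} applies.

In general, Corollary~\ref{cor:normal} again allows us to assume that $X$ is a normal affinoid, and we may take it to have positive dimension. Let $F$ and $X_\ell$ be as in Theorem~\ref{thm:lefschetz}. A connected tame $G$-cover of $X$ pulls back to a connected $G$-cover of $X_\ell$, which is tame relative to $F$ by Lemma~\ref{lem:pullback}. Hence
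\[
d(X/K)\leq d(X_\ell/F),
\]
and the right-hand side is finite by the one-dimensional case over $F$.
\end{proof}

In the following examples $K$ is algebraically closed.

\begin{ex}[Polydisc]
If $X=\cM(T)$, then $X_\ell$ is the closed unit disc over $F$, for which $g=0$ and $r=1$. So $d(X/K)\leq d(X_\ell/F)=0$, and we recover the equality $\pitame(X/K)=1$ from \cite[\S5.8]{AHLS}.
\end{ex}

\begin{ex}[Quadric cone]
If $A=K\langle t_1,t_2\rangle[u]/(u^2-t_1t_2)$, then $X_\ell$ is the curve $u^2=b_1b_2s^2$. In characteristic different from $2$, it consists of two discs meeting in a point. Thus $X_\ell$ can be reducible although $X$ is normal. This is why the proof above uses Corollary~\ref{cor:normal} twice, and why it needs no Bertini theorem for smoothness.
\end{ex}

\end{document}
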